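\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfl}{\mathfrak l}
\newcommand{\LL}{\mathcal L}
\newcommand{\UU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sb}{\mathbb S}
\newcommand{\rH}{\mathrm H}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TP}{T\!P}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\oW}{\overline W}
\DeclareMathOperator{\Tr}{Tr}
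\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\title{Chern-Simons Forms and Drinfeld Traces\\ over an Arbitrary Commutative Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berest, Felder, Patotski, Ramadoss and Willwacher showed that the Drinfeld trace
$\HC^{(r+1)}_\bullet(\mfa)\to\rH_\bullet(\mfa,\g)$ of an invariant polynomial is a Chern-Simons form. They assume that the ground field has characteristic zero, that $\g$ is reductive, and that $\mfa$ has a cofree Koszul dual coalgebra of finite type. We prove a Chern-Simons formula over every commutative ring $k$, for every $\mfa$ and every Lie algebra $\g$ that is a finite projective $k$-module. It rests on the fact that an integral Weil complex computes the source of the trace. We show that the Chern-Simons form can be chosen naturally in $\g$ if and only if $(2r)!$ is invertible in $k$. In characteristic zero we also give an identity of chain maps that holds for an arbitrary Koszul dual coalgebra.
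\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Motivation}

An invariant polynomial $P$ on a Lie algebra $\g$ assigns a character $x\mapsto P(\rho(x))$ to each representation $\rho:\mfa\to\g$. Over a field of characteristic zero, this construction was derived in \cite{B1}. For $P$ of degree $r+1$ the result is the \emph{Drinfeld trace}
\begin{equation}\label{eq:trace}
\Tr_P:\ \HC^{(r+1)}_\bullet(\mfa)\to\rH_\bullet(\mfa,\g).
\end{equation}
Its target is the homology of the derived scheme of representations of $\mfa$ in $\g$. Its source, the Lie-Hodge homology of $\mfa$, is the derived functor of the universal invariant polynomial of degree $r+1$.

Following an idea of Beilinson \cite{Be}, the main theorem of \cite{B2} (Theorem~3.2) identifies \eqref{eq:trace} with the Chern-Simons form $\TP(\theta)$ of a canonical connection $\theta$ on a convolution algebra. That theorem is a statement on homology, for reductive $\g$ in characteristic zero. It requires a Koszul dual coalgebra of $\mfa$ that is cofree on a finite-dimensional space, with a differential having finitely many Taylor components. The formula was later applied to Sullivan models of simply connected spaces of finite type \cite[Section~4]{BRY}, and the groups $\HC^{(r)}_\bullet(\mfa)$ were studied further in \cite{BRZ}. For associative algebras, derived traces have recently been reinterpreted in \cite{E}, again in characteristic zero, and the one-dimensional theory has been studied over general rings in \cite{BR}. We know of no earlier Chern-Simons formula for \eqref{eq:trace} outside characteristic zero.

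The purpose of this paper is to remove these hypotheses. The map \eqref{eq:trace} makes sense over any commutative ring $k$, provided one uses simplicial resolutions and divided powers. The argument of \cite{B2}, however, relies on the Hodge decomposition of cyclic homology, on the Poincar\'e lemma and on integration along a path of connections, and all three require division. We use instead the integral Weil complex $W(\mfa)=\Gamma\mfa\otimes\wedge\mfa$. Let $F_r\oW(\mfa)$ be its reduced subcomplex with divided powers of degree at most $r$. For $\mfa$ projective as a $k$-module, we construct a canonical isomorphism
\[
\HC^{(r+1)}_n(\mfa)\cong\rH_{n+2r+1}\big(F_r\oW(\mfa)\big)
\]
(Theorem~\ref{thm:weil}). Every invariant polynomial has a Chern-Simons form with coefficients in $k$, and our main result (Theorem~\ref{thm:main}) is that, under this isomorphism,
\begin{equation}\label{eq:main}
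\Tr_P=\TP(\theta).
\end{equation}
There is no condition on $k$, and $\g$ need only be a finite projective $k$-module. A second form of the theorem covers all simplicial Lie algebras $\mfa$. As a consequence we obtain a formula for $\Tr_P$ with no denominators (Corollary~\ref{cor:formula}).

The integral Chern-Simons form in \eqref{eq:main} is unique only up to a coboundary, and this cannot be improved. A choice that is natural in $\g$ exists if and only if $(2r)!$ is invertible in $k$, in which case the classical formula provides one (Theorem~\ref{thm:sharp}). Over a field of characteristic $p>0$, the classical form can therefore be used exactly when $p>2r$, while \eqref{eq:main} holds for all $p$.

Two earlier results are close to Theorem~\ref{thm:weil}. In characteristic zero, Getzler and Kapranov \cite{GK} related $\HC^{(2)}_\bullet$ to a truncated Weil complex, and Kassel \cite{K} computed the cyclic homology of $\UU\mfa$ from a complex of the same shape. Over $\Z$, the case $r=1$ for free Lie rings is a variant of Levine's conjecture on trees, which was proved by Conant, Schneiderman and Teichner \cite{CST}. Our proof, which works in all degrees, is a degree count in an acyclic complex. For $r=1$ it reduces to an exact sequence of the kind found by Koszul and Pirashvili (see \cite{P}).

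The paper is organized as follows. Section~\ref{S2} computes Lie-Hodge homology by the Weil complex. Section~\ref{S3} contains the main theorem and an application to determinants. In Section~\ref{S4} we decide when natural Chern-Simons forms exist. Section~\ref{S5} returns to DG Lie algebras in characteristic zero. There we prove a chain-level formula for every Koszul dual coalgebra, in which the curvature is replaced by the logarithm of a holonomy (Theorem~\ref{thm:hol}). We also prove the classical formula at the chain level for all cofree coalgebras (Theorem~\ref{thm:cofree}); this contains \cite[Theorem~3.2]{B2}. Appendix~A supplies a comparison map needed in Section~\ref{S3}.

\subsection*{Notation}
We fix a commutative ring $k$, over which $\otimes$ and $\Hom$ are taken. Lie algebras satisfy $[x,x]=0$, and `free' means free on a set. Differentials have degree $-1$, the Koszul sign rule is in force, and a map of graded modules between two complexes has differential $\partial f=\partial\circ f-(-1)^{|f|}f\circ\partial$. For a projective module $M$ we identify the divided power $\Gamma^qM$ with the symmetric tensors in $M^{\otimes q}$. The product in $\Gamma M$ is the shuffle product, and the coproduct is deconcatenation. We write $N$ for normalized chains and $\nabla:NX\otimes NY\to N(X\otimes Y)$ for the Eilenberg-Zilber shuffle map, which is associative and symmetric.

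\section{The Weil complex and Lie-Hodge homology}\label{S2}

In this section we compute the source of the Drinfeld trace. We will use three standard facts about a Lie algebra $\mfl$ that is $k$-projective. The Poincar\'e-Birkhoff-Witt theorem holds, so $\mfl$ is a direct summand of $\UU\mfl$. The Chevalley-Eilenberg complex computes $\mathrm{Tor}^{\UU\mfl}(k,-)$. Finally, free Lie algebras are free $k$-modules, obtained from free Lie rings by base change.

\subsection{The Weil coalgebra}
For a $k$-projective Lie algebra $\mfl$, put
\[
W(\mfl)=\bigoplus_{q,n\ge0}W^{q,n},\qquad W^{q,n}=\Gamma^q\mfl\otimes\wedge^n\mfl\quad\text{in degree }2q+n .
\]
This is a graded cocommutative coalgebra, the tensor product of $\Gamma\mfl$ and $\wedge\mfl$. Write $u\mapsto\sum u'\otimes u''$ for the inclusion $\Gamma^q\mfl\subset\Gamma^{q-1}\mfl\otimes\mfl$. For $y=y_1\wedge\dots\wedge y_n$, set
\begin{align*}
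d(u\otimes y)&=\sum u'\otimes u''\wedge y,\\
\delta(u\otimes y)&=\sum_i(-1)^{i+1}\ad_{y_i}(u)\otimes y_{\hat\imath}
+\sum_{i<j}(-1)^{i+j+1}u\otimes[y_i,y_j]\wedge y_{\hat\imath\hat\jmath},
\end{align*}
where a hat marks an omitted factor. Then $D=d+\delta$ is a coderivation of square zero. This is classical over $\Q$. It follows for free Lie rings, whose Weil coalgebras are torsion free, and then for every $\mfl$ by base change and passage to a quotient.

Let $\vartheta,\varpi:W(\mfl)\to\mfl$ be the projections onto $W^{0,1}$ and $W^{1,0}$. In the convolution algebra $\Hom(W(\mfl),\UU\mfl)$ they satisfy
\begin{equation}\label{eq:structure}
\partial\vartheta+\vartheta^2=\varpi,\qquad\partial\varpi=[\varpi,\vartheta].
\end{equation}
We write $\oW=W/W^{0,0}$, and denote by $F_rW$ and $F_r\oW$ the subcomplexes on which $q\le r$.

\begin{lemma}\label{lem:acyclic}
The complex $\oW(\mfl)$ is acyclic.
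\end{lemma}

\begin{proof}
Filter by $q+n$, which $d$ preserves and $\delta$ lowers. The graded pieces are the Koszul complexes
$0\to\Gamma^m\mfl\to\Gamma^{m-1}\mfl\otimes\mfl\to\dots\to\wedge^m\mfl\to0$, $m\ge1$.
Their exactness is clear for a free module of rank one. It extends to all projective modules by taking tensor products, filtered colimits and direct summands.
\end{proof}

We will repeatedly use the following observation. The $n$-fold reduced coproduct of $y_1\wedge\dots\wedge y_m$ is a sum over ordered partitions of $\{1,\dots,m\}$ into $n$ nonempty blocks, and $\Sb_n$ permutes these freely. Hence, for $c\in\wedge^m\mfl$ with $m\geq 1$,
\begin{equation}\label{eq:norm}
\overline\Delta^{(n)}(c)=\sum_{\sigma\in\Sb_n}\sigma(z)\quad\text{for some }z\in(\wedge\mfl)^{\otimes n}.
\end{equation}

\subsection{Free Lie algebras}
For $r\ge0$, define
\[
\lambda^{(r+1)}(\mfl)=\Gamma^{r+1}\mfl\,/\ad_{\mfl}(\Gamma^{r+1}\mfl).
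\]
When $k\supset\Q$, the projection $\Gamma^{r+1}\mfl\subset\mfl^{\otimes(r+1)}\to\Sym^{r+1}\mfl$ identifies this with the functor of \cite{B1}. The complex $W(\mfl)/F_r$ vanishes below degree $2r+2$, and its homology in that degree is $\lambda^{(r+1)}(\mfl)$. Projection onto $W^{r+1,0}$ therefore defines a natural chain map
\[
\ch:\ W(\mfl)/F_r\to\lambda^{(r+1)}(\mfl)[2r+2].
\]

\begin{proposition}\label{prop:free}
Let $L$ be a free Lie algebra, and let $V$ be the span of its generators. Then $\ch$ is a quasi-isomorphism for $L$, and $d$ induces an isomorphism
\[
\eta:\ \lambda^{(r+1)}(L)\xrightarrow{\ \sim\ }\rH_1(L,\Gamma^rL)=\Ker\big(\Gamma^rL\otimes V\to\Gamma^rL\big).
\]
In particular, for $k=\Z$ the group $\lambda^{(r+1)}(L)$ is torsion free.
\end{proposition}

\begin{proof}
The quotient $F_qW/F_{q-1}W$ is the Chevalley-Eilenberg complex of the module $\Gamma^qL$, shifted by $2q$. Since $\UU L$ is the tensor algebra of $V$, the homology of $L$ with coefficients in a module $M$ is that of the two-term complex $M\otimes V\to M$. So $F_qW/F_{q-1}W$ has homology only in degrees $2q$ and $2q+1$. It follows that $F_r\oW$ has no homology above degree $2r+1$, and that $\rH_{2r+1}(F_r\oW)=\rH_1(L,\Gamma^rL)$.

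By Lemma~\ref{lem:acyclic}, the connecting map $\rH_m(W/F_r)\to\rH_{m-1}(F_r\oW)$ is an isomorphism. Thus $W/F_r$ has no homology above degree $2r+2$, which is the first assertion. For $m=2r+2$ the connecting map is $\eta$.
\end{proof}

\subsection{Lie-Hodge homology}
Let $\mfa$ be a Lie algebra or, more generally, a simplicial Lie algebra. A \emph{resolution} of $\mfa$ is an acyclic fibration $\pi:\LL\to\mfa$ from a free simplicial Lie algebra. Resolutions exist and are unique up to simplicial homotopy \cite[II.4]{Q1}. Functors applied termwise preserve simplicial homotopies, so we may define
\[
\HC^{(r+1)}_n(\mfa)=\rH_n\big(N\lambda^{(r+1)}(\LL)\big).
\]
We keep the notation of \cite{B1}, but for general $k$ we do not claim that these groups are summands of the cyclic homology of $\UU\mfa$.

For a termwise $k$-projective simplicial Lie algebra $\mfl$, the symbol $W(\mfl)$ will denote the total complex of normalized chains. Its differential is $D+(-1)^m\partial_N$ on the part of Weil degree $m$, where $\partial_N$ is the simplicial differential.

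\begin{theorem}\label{thm:weil}
If $\mfa$ is termwise $k$-projective, there are natural isomorphisms
\[
\HC^{(r+1)}_n(\mfa)\cong\rH_{n+2r+2}\big(W(\mfa)/F_r\big)\cong\rH_{n+2r+1}\big(F_r\oW(\mfa)\big).
\]
The second is the connecting map, and the first is induced by the quasi-isomorphisms
\begin{equation}\label{eq:zigzag}
N\lambda^{(r+1)}(\LL)[2r+2]\xleftarrow{\ \ch\ }W(\LL)/F_r\xrightarrow{\ \pi\ }W(\mfa)/F_r .
\end{equation}
\end{theorem}

\begin{proof}
All double complexes here lie in the first quadrant. Proposition~\ref{prop:free}, applied in each simplicial degree, shows that $\ch$ is a quasi-isomorphism. The map $\pi$ is a weak equivalence of termwise projective simplicial modules, hence a simplicial homotopy equivalence of modules. It remains one after applying $\Gamma^q\otimes\wedge^n$, so the second arrow is a quasi-isomorphism too. The last isomorphism follows from Lemma~\ref{lem:acyclic}.
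\end{proof}

\section{Integral Chern-Simons forms and Drinfeld traces}\label{S3}

From now on, $\g$ is a Lie algebra that is a finitely generated projective $k$-module.

\subsection{Representation homology and traces}
The functor $B\mapsto\g\otimes B$ from commutative algebras to Lie algebras has a left adjoint $\mfl\mapsto\mfl_\g$. Its unit $\varrho:\mfl\to\g\otimes\mfl_\g$ is the universal representation. For a resolution $\LL\to\mfa$, put
\[
B=N\LL_\g,\qquad\rH_\bullet(\mfa,\g)=\rH_\bullet(B).
\]
The shuffle map makes $B$ a graded commutative DG algebra. Similarly, $N\UU\LL$ is an associative DG algebra in which $N\LL$ is closed under commutators, and $\varrho$ extends to a DG algebra map $N\UU\LL\to\UU\g\otimes B$.

The invariant polynomials of degree $r+1$ on $\g$ form the module
\[
I^{r+1}(\g)=\Sym^{r+1}(\g^*)^{\ad\g}=\lambda^{(r+1)}(\g)^* .
\]
This duality is the reason for using divided powers. Given $P\in I^{r+1}(\g)$, choose a lift $\tilde P\in(\g^*)^{\otimes(r+1)}$, not necessarily symmetric. The map
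\begin{equation}\label{eq:deftrace}
\mfl^{\otimes(r+1)}\to\mfl_\g,\qquad x_0\otimes\dots\otimes x_r\mapsto\tilde P(\varrho x_0,\dots,\varrho x_r),
\end{equation}
restricts on $\Gamma^{r+1}\mfl$ to a map that depends only on $P$ and sends $x^{\otimes(r+1)}$ to $P(\varrho x)$. By invariance, it descends to $\Tr_P:\lambda^{(r+1)}(\mfl)\to\mfl_\g$. Taking $\mfl=\LL$ defines the Drinfeld trace \eqref{eq:trace}. This is the construction of \cite{B1}, with simplicial resolutions in place of DG resolutions. The DG setting is treated separately in Section~\ref{S5}.

\subsection{Chern-Simons forms}
Let $\mathcal A$ be a graded commutative DG algebra. By a \emph{connection} we mean an element $\theta\in\g\otimes\mathcal A_{-1}$ such that $\xi(\theta)^2=0$ for all $\xi\in\g^*$. If $\theta=\sum e_i\otimes\theta^i$ with $\theta^i=\xi^i(\theta)$, then its square in $\UU\g\otimes\mathcal A$ is $\sum_{i<j}[e_i,e_j]\otimes\theta^i\theta^j$. Thus the curvature $\Omega=\partial\theta+\theta^2$ lies in $\g\otimes\mathcal A$, and it satisfies $\partial\Omega=[\Omega,\theta]$.

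The Weil algebra $\mathcal W(\g)=\Hom(W(\g),k)=\Sym(\g^*)\otimes\wedge(\g^*)$ carries the connection $\vartheta$, with curvature $\varpi$. By \eqref{eq:structure}, each connection $\theta$ determines a DG algebra map $\mathcal W(\g)\to\mathcal A$ with $\vartheta\mapsto\theta$ and $\varpi\mapsto\Omega$.

For $P\in I^{r+1}(\g)$, the element $P(\varpi)=P\circ\ch$ is a cocycle. The complex $\oW(\g)$ is acyclic, bounded below and termwise projective, hence contractible. So the following elements always exist, and they are unique up to a coboundary.

\begin{definition}
A \emph{transgression} of $P$ is an element $\TP\in\mathcal W(\g)$ of degree $-(2r+1)$ such that $\partial\,\TP=P(\varpi)$. Its image $\TP(\theta)\in\mathcal A$ is the \emph{Chern-Simons form} of $\theta$. It satisfies $\partial\,\TP(\theta)=P(\Omega)$.
\end{definition}

When $k\supset\Q$, one transgression is the form of Chern and Simons \cite{CS},
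\begin{equation}\label{eq:classical}
\TP(\theta)=(r+1)\int_0^1P(\theta.\Omega_t^r)\,dt,\qquad\Omega_t=t\Omega+(t^2-t)\theta^2 ,
\end{equation}
where $P$ is regarded as a symmetric multilinear form.

\begin{example}
If $\g$ has an ordered basis, a transgression can be written down over any ring. Expand $P(\varpi)$ in the free generators $\vartheta^i,\partial\vartheta^i$. In each monomial, let $i$ be the least index that occurs. Discard the monomial if it contains $\vartheta^i$; otherwise replace one factor $\partial\vartheta^i$ by $\vartheta^i$, placed in front. This rule is the tensor product of the evident contractions in rank one. For $\g=\mathfrak{sl}_2$, $P=-\det$ and
$\theta=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$, it gives
$\TP(\theta)=a\,\partial a+b\,\partial c+2abc$.
\end{example}

\subsection{Main theorem}\label{sec:main}
Let $\mfa$ be a $k$-projective Lie algebra with a resolution $\pi:\LL\to\mfa$. Consider maps $\tau$ of degree $-1$ from the Chevalley-Eilenberg coalgebra $(\wedge\mfa,\delta)$ to $N\LL$ with $\tau(1)=0$. By \eqref{eq:norm} with $n=2$, the convolution square $\tau^2$, computed in $N\UU\LL$, takes its values in $N\LL$.

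\begin{lemma}
There is such a map $\tau$ with $\pi\tau=\vartheta$ and $\partial\tau+\tau^2=0$.
\end{lemma}

\begin{proof}
On $\wedge^1\mfa$ take a linear section of $\pi$. Suppose that $\tau$ is defined on $\wedge^{<n}\mfa$ and extended by zero, and that $f=\partial\tau+\tau^2$ vanishes on $\wedge^{<n}\mfa$. If $n=2$, then $\pi f=0$ by \eqref{eq:structure}. If $n>2$, the identity $\partial f=[f,\tau]$ shows that $f(\wedge^n\mfa)$ consists of cycles of positive degree. In both cases $f(\wedge^n\mfa)$ consists of boundaries. As $\wedge^n\mfa$ is projective, we can define $\tau$ on it so that $\partial_N\circ\tau=-f$.
\end{proof}

Fix any such $\tau$, and extend it by zero to $W(\mfa)$. On $W(\mfa)$ we have
\[
\omega:=\partial\tau+\tau^2=\tau\circ d ,
\]
and $\omega$ is supported on $W^{1,\bullet}$. Since $\omega$ is even and $W(\mfa)$ is cocommutative, the map $\nabla\circ\omega^{\otimes(r+1)}\circ\Delta^{(r+1)}$ takes its values in $N\Gamma^{r+1}\LL$. Passing to coinvariants gives
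\[
\ch_\tau:\ W(\mfa)/F_r\to N\lambda^{(r+1)}(\LL)[2r+2].
\]
The following is proved in Appendix~A.

\begin{proposition}\label{prop:lift}
There is a chain map $\Psi:W(\mfa)\to W(\LL)$ that preserves the filtration $F$ and satisfies $\pi\circ\Psi=\mathrm{id}$ and $\ch\circ\Psi=\ch_\tau$.
\end{proposition}

Now consider the convolution algebra $\mathcal A=\Hom(W(\mfa),B)$ and the element
\[
\theta=\varrho\circ\tau\in\g\otimes\mathcal A_{-1}.
\]
It is a connection by \eqref{eq:norm}, and its curvature is $\Omega=\varrho\circ\omega$. Because $P(\Omega)$ vanishes on $F_rW(\mfa)$, the form $\TP(\theta)$ restricts to a chain map $F_r\oW(\mfa)[-2r-1]\to B$.

\begin{theorem}\label{thm:main}
Let $k$ be any commutative ring, let $P\in I^{r+1}(\g)$, and let $\TP$ be any transgression of $P$.

$(a)$ Let $\mfa$ be a $k$-projective Lie algebra. Then $\ch_\tau$ is a quasi-isomorphism that induces the first isomorphism of Theorem~\ref{thm:weil}, and
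\begin{equation}\label{eq:chain}
\Tr_P\circ\,\ch_\tau=P(\Omega)=\partial\,\TP(\theta).
\end{equation}
Consequently, the following square commutes for all $n$:
\[
\begin{CD}
\rH_{n+2r+2}\big(W(\mfa)/F_r\big)@>{D}>{\cong}>\rH_{n+2r+1}\big(F_r\oW(\mfa)\big)\\
@V{\ch_\tau}V{\cong}V @VV{\TP(\theta)}V\\
\HC^{(r+1)}_n(\mfa)@>{\Tr_P}>>\rH_n(\mfa,\g)
\end{CD}
\]

$(b)$ Let $\mfa$ be an arbitrary simplicial Lie algebra, with a resolution $\LL$. The same statements hold with $W(\LL)$ in place of $W(\mfa)$, with $\ch$ in place of $\ch_\tau$, and with the connection $\theta=\varrho\circ\vartheta$ taken in each simplicial degree.
\end{theorem}

\begin{proof}
$(a)$ By Proposition~\ref{prop:lift}, $\Psi$ induces a section of the quasi-isomorphism $\pi$ in \eqref{eq:zigzag}. Hence $\ch_\tau=\ch\circ\Psi$ is a chain map, and it induces the same isomorphism as \eqref{eq:zigzag}.

In each simplicial degree, $\Tr_P$ is a restriction of \eqref{eq:deftrace}. The product in $B$ is $\nabla$ followed by termwise multiplication. Therefore
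\[
\Tr_P\circ\,\ch_\tau=\tilde P(\varrho\omega,\dots,\varrho\omega)=P(\Omega),
\]
which proves \eqref{eq:chain}. If $w\in W(\mfa)$ has degree $n+2r+2$ and $Dw\in F_rW(\mfa)$, then \eqref{eq:chain} reads
\[
\Tr_P(\ch_\tau w)=\TP(\theta)(Dw)+\partial_N\big(\TP(\theta)(w)\big).
\]
So the square commutes.

$(b)$ Here $\ch$ is a quasi-isomorphism by Theorem~\ref{thm:weil}. For each $i$, the element $\varrho\vartheta$ is a connection on $\Hom(W(\LL_i),(\LL_i)_\g)$ with curvature $\varrho\varpi$. Thus $\TP(\theta)\circ D=P(\varrho\varpi)=\Tr_P\circ\,\ch$ in each simplicial degree. The maps $\TP(\theta)$ commute with the simplicial operators and are supported in odd Weil degree. On the total complex we therefore have $\partial\,\TP(\theta)=\TP(\theta)\circ D$. This gives \eqref{eq:chain}, and we conclude as in $(a)$.
\end{proof}

\subsection{Explicit traces and determinants}
Expanding the coproduct in $P(\Omega)$ gives the following formula. For abelian $\mfa$ and one-dimensional $\g$ in characteristic zero, it is \cite[Theorem~B.1]{B2}.

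\begin{corollary}\label{cor:formula}
In the setting of Theorem~\ref{thm:main}$(a)$, the trace $\Tr_P$ is induced by the chain map $(W(\mfa)/F_r)[-2r-2]\to B$ that vanishes on $W^{q,\bullet}$ for $q>r+1$ and is given on $W^{r+1,n}$ by
\begin{equation}\label{eq:explicit}
u\otimes y_1\wedge\dots\wedge y_n\ \mapsto\ \sum_u\sum_{I}\sgn(I)\,
\tilde P\big(\theta(x_0\wedge y_{I_0}),\dots,\theta(x_r\wedge y_{I_r})\big).
\end{equation}
Here $u=\sum_u x_0\otimes\dots\otimes x_r$, the index $I$ runs over ordered decompositions $\{1,\dots,n\}=I_0\sqcup\dots\sqcup I_r$ with empty blocks allowed, and $\sgn(I)$ is the sign of the corresponding shuffle.
\end{corollary}

For $\mathfrak{gl}_m$, the paper \cite{B2} works with the power sums $\tr X^q$. In positive characteristic these can lose all higher information, while determinants need not.

\begin{corollary}
Let $\mfa$ be a $k$-projective Lie algebra.

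$(a)$ If $pk=0$ for a prime $p$, then the trace of $P(X)=\tr X^p$ on $\mathfrak{gl}_m$ vanishes on $\HC^{(p)}_n(\mfa)$ for all $n>0$.

$(b)$ If $\mfa$ is abelian, then over any ring
\[
\HC^{(r+1)}_n(\mfa)\cong\Coker\big(d:\Gamma^{r+2}\mfa\otimes\wedge^{n-1}\mfa\to\Gamma^{r+1}\mfa\otimes\wedge^n\mfa\big),
\]
and $\Tr_{\det}:\HC^{(r+1)}_n(\mfa)\to\rH_n(\mfa,\mathfrak{gl}_{r+1})$ is split injective.
\end{corollary}

\begin{proof}
$(a)$ Since $\tr X^p=(\tr X)^p$, we may take $\tilde P=\tr^{\otimes p}$. For $n>0$, the cyclic group of order $p$ acts freely on the decompositions $I$ in \eqref{eq:explicit}. The terms in one orbit are equal, because $u$ is symmetric and $B$ is graded commutative.

$(b)$ Here $\delta=0$, so the first assertion follows from Theorem~\ref{thm:weil} and the exactness of the Koszul complex. Let $\bar\tau:\wedge^{\ge1}\mfa[-1]\to N\LL_{\ab}$ be induced by $\tau$. For $r=0$ we have $\ch_\tau=\bar\tau\circ d$, so Theorem~\ref{thm:main} shows that $\bar\tau$ is a quasi-isomorphism. Both complexes are projective and bounded below, and hence
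\[
\rH_\bullet\big(N\LL_{\ab}^{\otimes(r+1)}\big)\cong\big(\wedge^{\ge1}\mfa[-1]\big)^{\otimes(r+1)}.
\]
Restrict to diagonal matrices, and project to the multilinear part:
\[
\LL_{\mathfrak{gl}_{r+1}}\to\Sym(\LL_{\ab})^{\otimes(r+1)}\to\LL_{\ab}^{\otimes(r+1)}.
\]
By \eqref{eq:explicit}, the component of the image of $\Tr_{\det}(u\otimes y)$ in $\mfa^{\otimes r}\otimes\wedge^{n+1}\mfa$ is $d(u\otimes y)$. The Koszul complex is contractible and $\Gamma^r\mfa$ is a summand of $\mfa^{\otimes r}$, so this map is split injective on $\Coker d$.
\end{proof}

\section{Natural Chern-Simons forms}\label{S4}

The classical form \eqref{eq:classical} is natural in $\g$, whereas an integral transgression involves a choice. We now determine when the choice can be avoided. Fix $r\ge1$.

\begin{definition}
A \emph{universal Chern-Simons form} of degree $r+1$ over $k$ is a natural transformation $T:W_{2r+1}(\mfl)\to\lambda^{(r+1)}(\mfl)$ of functors on $k$-projective Lie algebras such that $T\circ D=\ch$.
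\end{definition}

Such a $T$ yields the transgressions $\TP=P\circ T$ for all $\g$ and $P$ at once.

\begin{theorem}\label{thm:sharp}
A universal Chern-Simons form of degree $r+1$ exists over $k$ if and only if $(2r)!$ is invertible in $k$. In that case formula \eqref{eq:classical} defines one.
\end{theorem}

\subsection{Existence}
First let $k=\Q$, and work in the commutative convolution algebra $\Hom(W(\mfl),\Gamma\mfl)$, whose product we denote by a dot. Let $\beta:W(\mfl)\to\mfl$ be the map $\vartheta^2$ of \eqref{eq:structure}, and write $f^{[i]}$ for the $i$-th dot power of $f$ divided by $i!$. Composing with the projection to $\lambda^{(r+1)}(\mfl)$, define
\[
\psi_i=\vartheta\cdot\beta^{[i]}\cdot\varpi^{[r-i]}\quad(0\le i\le r),\qquad
G_i=\beta^{[i]}\cdot\varpi^{[r+1-i]}\quad(0\le i\le r+1).
\]
They are supported on $W^{r-i,2i+1}$ and $W^{r+1-i,2i}$ respectively, and $G_0=\ch$. The map $\varpi^{[j]}$ is the identity of $\Gamma^j\mfl$, and $\beta^{[i]}(y_1\wedge\dots\wedge y_{2i})$ is $(-1)^i$ times the Pfaffian of the matrix $([y_a,y_b])$. So $\psi_i$ and $G_i$ are given by formulas with integer coefficients, and make sense over every ring.

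\begin{lemma}\label{lem:psi}
Over every ring, $\psi_i\circ d=(r+1+i)\,G_i$, $\ \psi_i\circ\delta=(i+1)\,G_{i+1}$ and $G_{r+1}=0$.
\end{lemma}

\begin{proof}
It suffices to treat free Lie rings, and then by Proposition~\ref{prop:free} we may work over $\Q$. Put $\kappa=[\varpi,\vartheta]$, so that $\partial\vartheta=\varpi-\beta$ and $\partial\varpi=\partial\beta=\kappa$. The odd derivation $\ad_\vartheta$ sends $\vartheta,\beta,\varpi$ to $2\beta,0,-\kappa$, and its image vanishes in coinvariants. Apply it to $\vartheta\cdot\beta^{[r]}$, and to $\vartheta\cdot\beta^{[a]}\cdot\varpi^{[b+1]}$ with $a+b=r-1$. We get
\[
G_{r+1}=0,\qquad\vartheta\cdot\kappa\cdot\beta^{[a]}\cdot\varpi^{[b]}=-2(a+1)\,G_{a+1}.
\]
The Leibniz rule now gives
\[
\psi_i\circ D=\partial\psi_i=(r-i+1)G_i-(i+1)G_{i+1}+2i\,G_i+2(i+1)G_{i+1}.
\]
Separating the two bidegrees proves the lemma.
\end{proof}

Thus $\sum c_i\psi_i$ is a universal form whenever
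\begin{equation}\label{eq:rec}
(r+1)c_0=1,\qquad(r+1+i)\,c_i=-i\,c_{i-1}\quad(i\ge1).
\end{equation}
Over $\Q$ the solution is $c_i=(-1)^i\,i!\,r!/(r+1+i)!$, which is the expansion of \eqref{eq:classical}. For $i<r$ these coefficients lie in $\Z[1/(2r)!]$.

The last coefficient has an extra factor $2r+1$ in its denominator, but this factor cancels. Indeed, $\psi_r\circ d=(2r+1)G_r$. Since $\lambda^{(r+1)}$ of a free Lie ring is torsion free, $G_r(y_0\otimes y_1\wedge\dots\wedge y_{2r})$ is alternating in all its arguments. It therefore defines an integral natural map $\psi'$ on $W^{0,2r+1}$ with $\psi_r=(2r+1)\psi'$, $\psi'\circ d=G_r$ and $\psi'\circ\delta=0$. So
\[
T=\sum_{i<r}c_i\psi_i+(-1)^r\binom{2r}{r}^{-1}\psi'
\]
is a universal form over every ring in which $(2r)!$ is invertible.

\subsection{The obstruction}
Suppose that $T$ is a universal form over $k$, and that some prime $p\le2r$ is not invertible in $k$. Choose a residue field $K$ of $k$ of characteristic $p$.

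Let $L$ be free on the letters $x_1,\dots,x_{r-i},y_0,\dots,y_{2i}$. The module $\lambda^{(r+1)}(L)$ is graded by the degree in each letter. Let $t_i$ be the multilinear component of
\[
T(x_1\cdots x_{r-i}\otimes y_0\wedge\dots\wedge y_{2i}),
\]
with coefficients reduced to $K$. By naturality, $t_i$ is symmetric in the $x$'s and skew-symmetric in the $y$'s. Substituting a bracket of two new letters for one letter commutes with taking multilinear components. Hence, regarded as operations on multilinear chains, the $t_i$ satisfy
\begin{equation}\label{eq:ti}
t_0\circ d=G_0,\qquad t_i\circ d+t_{i-1}\circ\delta=0\quad(1\le i\le r).
\end{equation}
We derive a contradiction from these equations, working over $K$.

Let $z$ be one generator of a free Lie algebra $L$, and let $L'$ be generated by the others. Then $u\mapsto z\cdot u$ is an isomorphism from $\Gamma^rL'$ onto the part of $\lambda^{(r+1)}(L)$ of degree one in $z$. It is surjective because invariance lets us move the brackets surrounding $z$ onto the other factors. It is injective because the coefficient of $z$ in $\eta(z\cdot u)\in\Gamma^rL\otimes V$ is $u$. In particular, $\psi_i$ for $i<r$ and $G_i$ for $i\le r$ are nonzero on multilinear chains.

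\smallskip
\emph{The case of odd $p$.} We claim that $t_i=c_i\psi_i$ with $c_i\in K$ for each $i<r$. Write $t_i=x_1\cdot u$. The multilinear part of $\Gamma^rL'$ is a direct sum, over the partitions of the remaining letters into $r$ blocks, of tensor products of multilinear Lie words. If two blocks each consist of a single $y$, then transposing these letters fixes the summand pointwise. The corresponding component of $u$ vanishes, since $u$ is skew-symmetric and $p$ is odd.

Give each $x$ weight $2$ and each $y$ weight $1$. The total weight is $2r-1$, and at most one of the $r$ blocks has weight $1$. So one block is a single $y$, and every other block is a single $x$ or a pair of $y$'s. These partitions form one orbit under permutations of the $y$'s, and each summand is one-dimensional. Hence $u$ lies in a space of dimension at most one, which proves the claim.

By Lemma~\ref{lem:psi} and \eqref{eq:ti}, the equations \eqref{eq:rec} hold in $K$ for $i<r$. Let $i\ge0$ be least such that $p$ divides $r+1+i$. Then $i<p$. Also $i<r$, because the interval $[r+1,2r]$ contains a multiple of $p$. If $i=0$, the first equation reads $0=1$. If $i>0$, the earlier equations give $c_{i-1}\ne0$, while the $i$-th gives $i\,c_{i-1}=0$. Both are impossible.

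\smallskip
\emph{The case $p=2$.} On $r+1$ letters the multilinear part of $\lambda^{(r+1)}$ is one-dimensional, so $t_0=c_0\psi_0$ and $(r+1)c_0=1$. Thus $r$ is even and $c_0=1$. By \eqref{eq:ti} and Lemma~\ref{lem:psi}, $t_1\circ d=G_1$.

On $r+2$ letters, the multilinear part is generated by the elements $e_{vw}=e_{wv}$, where $e_{vw}$ is the product of $[v,w]$ with all the other letters. The relations are $\sum_{w\ne v}e_{vw}=0$, one for each $v$. For a set of three letters, the sum of the coefficients of its three pairs is therefore a well-defined linear form. The four forms attached to the triples inside a set of four letters add up to zero.

By symmetry, $t_1$ takes a single value $\alpha$ on all triples consisting of one $x$ and two $y$'s. Its value on $\{y_0,y_1,y_2\}$ is then $3\alpha=\alpha$. Evaluating $t_1\circ d=G_1$ on $x_1\cdots x_r\otimes y_1\wedge y_2$ gives
\[
\sum_{l=1}^r t_1\big(x_1\cdots\hat x_l\cdots x_r\otimes x_l\wedge y_1\wedge y_2\big)=e_{y_1y_2}.
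\]
Apply the form of the triple $\{x_1,y_1,y_2\}$. The left side gives $r\alpha=0$ and the right side gives $1$. This contradiction completes the proof of Theorem~\ref{thm:sharp}.\qed

\begin{remark}
The argument is unchanged if free Lie algebras are replaced by free nilpotent ones of class $2r+1$. So over a field of characteristic $0<p\le2r$ there is no rule $P\mapsto\TP$ that is linear in $P$ and compatible with all homomorphisms of finite-dimensional Lie algebras.
\end{remark}

\section{Koszul dual coalgebras in characteristic zero}\label{S5}

In this section $k$ is a field of characteristic zero and $\mfa$ is a DG Lie algebra, as in \cite{B2}. The Lie algebra $\g$ is finite-dimensional but otherwise arbitrary.

Let $C$ be any conilpotent cocommutative DG coalgebra Koszul dual to $\mfa$. This means that its Lie cobar construction $\LL$, which is freely generated by $V=\bar C[-1]$, is a resolution of $\mfa$. Let $\tau:C\to V\subset\LL$ be the universal twisting cochain, and put $R=\UU\LL=TV$. We now regard $\lambda^{(r+1)}(\LL)$ as a quotient of $\Sym^{r+1}\LL$, and $P$ as a symmetric multilinear form. The Drinfeld trace is the chain map $\Tr_P:\lambda^{(r+1)}(\LL)\to\LL_\g$.

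We recall from \cite[Section~7]{B1} and \cite[Section~3.3]{B2} the isomorphisms of complexes
\begin{equation}\label{eq:connes}
\bigoplus_{r\ge0}\lambda^{(r+1)}(\LL)\xrightarrow{\ \sim\ }R/(k+[R,R])\xrightarrow{\ \sim\ }
\bigoplus_{n\ge1}(V^{\otimes n})^{\Z/n}=\overline{\mathrm C}{}^\lambda(C)[-1].
\end{equation}
The first is symmetrization, and the second is the sum over cyclic rotations. We denote the composite by $\nu$. It carries $\lambda^{(r+1)}(\LL)$ onto the $r$-th Hodge component of Connes' complex of $C$.

\subsection{Arbitrary coalgebras}
Give $R$ the coproduct for which $V$ is primitive. The Hochschild complex $C\otimes R$ is then a graded cocommutative coalgebra, and Connes' complex is contained in $\bar C\otimes R$. Let $e:R\to\LL$ be the first Eulerian idempotent, that is, the convolution logarithm of the identity map \cite[Chapter~3]{Re}. Write $\epsilon$ for the counits. In $\g\otimes\Hom(C\otimes R,\LL_\g)$ define
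\[
\theta(c\otimes a)=\epsilon(a)\,\varrho\tau(c),\qquad
\Phi_t(c\otimes a)=t^m\,\epsilon(c)\,\varrho e(a)\quad(a\in V^{\otimes m}).
\]
Thus $\Phi_t$ is the Magnus expansion of the logarithm of the formal holonomy of $t\theta$. Its term linear in $t$ corresponds to the curvature under the Hochschild-Kostant-Rosenberg map. In analogy with \eqref{eq:classical}, put
\[
\mathbb TP(\theta)=(r+1)\int_0^1P(\theta.\Phi_t^r)\,dt .
\]

\begin{theorem}\label{thm:hol}
For every $C$ and every $P\in I^{r+1}(\g)$, there is an equality of chain maps
\[
\Tr_P=\frac1{(r+1)!}\,\mathbb TP(\theta)\circ\nu\qquad\text{on }\lambda^{(r+1)}(\LL).
\]
The right side vanishes on the other summands of \eqref{eq:connes}.
\end{theorem}

\begin{proof}
Symmetrization is a coalgebra isomorphism $\Sym\LL\to R$. The component $p_r:R\to\Sym^r\LL$ of its inverse is $e^r/r!$, where the convolution power is taken in $\Hom(R,\Sym\LL)$. So for $v\in V$ and $a\in V^{\otimes(n-1)}$,
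\[
\frac1{(r+1)!}\,\mathbb TP(\theta)(v\otimes a)=\int_0^1t^{n-1}\,\Tr_P(v\cdot p_ra)\,dt=\frac1n\,\Tr_P(v\cdot p_ra).
\]
Modulo commutators, each term in the symmetrization of $v\,x_1\cdots x_q$ can be rotated so that $v$ comes first. Hence $v\cdot p_ra$ is the component of the class $[va]$ in $\lambda^{(r+1)}(\LL)$.

Now let $w\in R/(k+[R,R])$ have tensor length $n$, and write the sum of its rotations as $\sum v\otimes a$. Then $\sum[va]=nw$. The displayed expression, summed over these terms, is therefore $\Tr_P$ of the component of $w$ in $\lambda^{(r+1)}(\LL)$.
\end{proof}

The higher terms of $\Phi_t$ cannot be dropped. Take $C=k\oplus V[1]$ with $V[1]$ primitive and $V$ spanned by $x,y,z$ in degree $0$. The class $x\cdot[y,z]\in\lambda^{(2)}(\LL)$ has nonzero trace for the Killing form of $\mathfrak{sl}_2$. It has tensor length $3$, whereas the linear term of $\Phi_t$ contributes only in tensor length $2$.

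\subsection{Cofree coalgebras}
Now let $C=(\Sym^c(E),\delta)$, where $E$ is any graded vector space and $\delta$ is any codifferential with $\delta(1)=0$. Its de Rham coalgebra is
\[
\DR(C)=\Sym^c(E\oplus E[1])=\bigoplus_q\Omega^q_C,
\]
with differential $\delta+d$. Here $q$ is the degree in $E[1]$, and $d$ is induced by the identity map $E[1]\to E$. Let $F_r\overline{\DR}(C)$ be the reduced subcomplex on which $q\le r$. Up to a shift, it is the complex $\mathrm{CC}^{-,(r)}$ of \cite{B2}.

Extend $\tau$ by zero to $\DR(C)$, with curvature $\omega=\tau\circ d$, and put $\theta=\varrho\circ\tau$. Define
\[
\cs=(r+1)\int_0^1\tau\cdot\big(t\omega+\tfrac12(t^2-t)[\tau,\tau]\big)^r\,dt\ :\ \DR(C)\to\lambda^{(r+1)}(\LL).
\]
The identity of Chern and Simons, whose proof uses only symmetry and invariance, gives $\partial\,\cs=\omega^{r+1}$. This vanishes on $F_r$, so $\cs$ restricts to a chain map there.

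The dual Hochschild-Kostant-Rosenberg map is defined on $d$-closed reduced $r$-forms by
\[
I^c_{\mathrm{HKR}}=\frac1{r!}\,(\tau\otimes\omega^{\otimes r})\circ\Delta^{(r+1)}.
\]
When $E$ is finite-dimensional and $\delta=0$, it is a quasi-isomorphism onto the $r$-th Hodge component of Connes' complex. This is the weightwise dual of \cite[Theorem~5.4.12]{L}; see \cite[Theorem~2.4]{B2}.

\begin{theorem}\label{thm:cofree}
The map $\cs:F_r\overline{\DR}(C)[-2r-1]\to\lambda^{(r+1)}(\LL)$ is a quasi-isomorphism. For every $P\in I^{r+1}(\g)$, the classical form \eqref{eq:classical} satisfies
\[
\Tr_P\circ\,\cs=\TP(\theta).
\]
Moreover, $\nu\circ\cs=(r+1)!\,I^c_{\mathrm{HKR}}$ on $d$-closed reduced $r$-forms.
\end{theorem}

\begin{proof}
The identity $\Tr_P\circ\,\cs=\TP(\theta)$ holds because $\varrho$ preserves brackets and differentials.

Let $\alpha$ be a $d$-closed reduced $r$-form, and let $z=(\tau\otimes\omega^{\otimes r})\Delta^{(r+1)}\alpha$. This tensor is symmetric in its last $r$ slots. If $r\ge1$, evaluating $\tau\otimes\tau\otimes\omega^{\otimes(r-1)}$ on $d\alpha=0$ shows that it is also symmetric in the first two. Thus $z$ is the symmetrization of $\cs(\alpha)=(\tau\cdot\omega^r)(\alpha)$, and
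\[
\nu(\cs(\alpha))=(r+1)z=(r+1)!\,I^c_{\mathrm{HKR}}(\alpha).
\]

It remains to show that $\cs$ is a quasi-isomorphism. Suppose first that $\delta=0$. By the Poincar\'e lemma, the closed $r$-forms are quasi-isomorphic to $F_r\overline{\DR}(C)$. The identity just proved settles the case of finite-dimensional $E$, and the general case follows by a filtered colimit.

Next suppose that $\delta$ is linear. Give $E$ and $E[1]$ weight one. In each weight, $\cs$ is a map of double complexes with finitely many columns: it sends $q$-forms to tensors of length $2r+1-q$. Its formula does not involve $\delta$, and by the previous case it is a quasi-isomorphism on the rows. So it is one on the total complexes.

For general $\delta$, the nonlinear components lower the weight. The increasing filtration by weight is exhaustive and bounded below, and it reduces the assertion to the linear case.
\end{proof}

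On homology, Theorem~\ref{thm:cofree} gives
\[
\Tr_P=\frac1{(r+1)!}\,\TP(\theta)\circ(I^c_{\mathrm{HKR}})^{-1}\circ\nu .
\]
This is \cite[Theorem~3.2]{B2}, now without the assumptions on $\g$, $E$ and $\delta$. It applies to every DG Lie algebra $\mfa$, since its Chevalley-Eilenberg coalgebra is cofree. The factorial in this formula comes only from the normalization of the Hochschild-Kostant-Rosenberg map.

\appendix
\section{Lifting a twisting cochain to the Weil complex}

Here we prove Proposition~\ref{prop:lift}. We use a noncommutative Weil construction, in the spirit of Quillen's algebra cochains \cite{Q2} and of \cite{AM}, because its universal property involves no division.

\subsection{The noncommutative Weil coalgebra}
For an associative DG algebra $R$, let $\mathsf W(R)$ be the tensor coalgebra on $R[1]\oplus R[2]$, and let $\vartheta,\varpi:\mathsf W(R)\to R$ be the two projections. There is a unique coderivation for which \eqref{eq:structure} holds. These equations imply $\partial^2\vartheta=\partial^2\varpi=0$, so the coderivation has square zero.

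Let $X$ be a conilpotent DG coalgebra, let $\tau:\bar X\to R$ have degree $-1$, and put $\omega=\partial\tau+\tau^2$. The pair $(\tau,\omega)$ satisfies \eqref{eq:structure}. Hence there is a unique DG coalgebra map
\[
\hat\tau:X\to\mathsf W(R),\qquad\vartheta\hat\tau=\tau,\quad\varpi\hat\tau=\omega .
\]
Its component in $R[2]^{\otimes q}\otimes R[1]^{\otimes n}$ is $(\omega^{\otimes q}\otimes\tau^{\otimes n})\circ\Delta^{(q+n)}$, up to the suspension isomorphisms. If $X$ is cocommutative, then $\hat\tau$ takes its values in graded symmetric tensors, and these are determined by the components just described.

Apply this to $\vartheta:W(\mfl)\to\UU\mfl$, for a $k$-projective Lie algebra $\mfl$. We get a natural injective chain map
\[
j:W(\mfl)\to\mathsf W(\UU\mfl).
\]
Let $\Alt^n\mfl\cong\wedge^n\mfl$ denote the image of antisymmetrization on $\mfl^{\otimes n}$. The image of $j$ consists of the graded symmetric tensors whose $(q,n)$-components lie in $\Gamma^q\mfl\otimes\Alt^n\mfl$ for all $q$ and $n$. The last condition is not automatic when $2$ is a zero divisor.

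\subsection{Proof of Proposition~\ref{prop:lift}}
Let $\tau:W(\mfa)\to N\LL\subset N\UU\LL$ be as in Section~\ref{sec:main}, and consider the composite
\[
\Psi:\ W(\mfa)\xrightarrow{\ \hat\tau\ }\mathsf W(N\UU\LL)\xrightarrow{\ \nabla\ }\mathrm{Tot}\,N\mathsf W(\UU\LL).
\]
The differential of $\mathsf W(R)$ is built from the differential of $R$, the products of adjacent factors and the identity maps $R[2]\to R[1]$. The shuffle map is a natural associative chain map, so it is compatible with all three. Thus $\Psi$ is a chain map.

We claim that $\Psi$ lands in the subcomplex $jW(\LL)$. Since $\nabla$ is symmetric and $N$ is exact, the values of $\Psi$ are graded symmetric. Its $(q,n)$-component is $\nabla\circ(f\otimes g)\circ\Delta$, where
\[
f=\nabla\circ\omega^{\otimes q}\circ\Delta^{(q)},\qquad g=\nabla\circ\tau^{\otimes n}\circ\Delta^{(n)} .
\]
The map $f$ takes its values in $N\Gamma^q\LL$, because $\omega$ is even and $W(\mfa)$ is cocommutative. The map $g$ factors through the coalgebra projection $W(\mfa)\to\wedge\mfa$, and $\tau(1)=0$. As $\tau$ is odd, \eqref{eq:norm} shows that each value of $g$ has the form $\sum_\sigma\sgn(\sigma)\,\sigma(z')$ with $z'\in N(\LL^{\otimes n})$. So $g$ takes its values in $N\Alt^n\LL$, and the claim follows.

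We may therefore regard $\Psi$ as a chain map $W(\mfa)\to W(\LL)$. It preserves the grading by $q$, since $\tau$ is supported on $W^{0,\bullet}$ and $\omega$ on $W^{1,\bullet}$. Its $(r+1,0)$-component is $\nabla\circ\omega^{\otimes(r+1)}\circ\Delta^{(r+1)}$, so $\ch\circ\Psi=\ch_\tau$.

Finally, $j\circ\pi\circ\Psi=\mathsf W(\pi)\circ\hat\tau$ is the DG coalgebra map $W(\mfa)\to\mathsf W(\UU\mfa)$ attached to $\pi\tau=\vartheta$. By uniqueness it equals $j$. Since $j$ is injective, $\pi\circ\Psi=\mathrm{id}$.\qed

\begin{thebibliography}{BRY}

\bibitem[AM]{AM} A. Alekseev and E. Meinrenken, \emph{Lie theory and the Chern-Weil homomorphism}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 303--338.

\bibitem[Be]{Be} A. Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem[B1]{B1} Yu. Berest, G. Felder, S. Patotski, A. C. Ramadoss and T. Willwacher, \emph{Representation homology, Lie algebra cohomology and derived Harish-Chandra homomorphism}, arXiv:1410.0043.

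\bibitem[B2]{B2} Yu. Berest, G. Felder, S. Patotski, A. C. Ramadoss and T. Willwacher, \emph{Chern-Simons forms and higher character maps of Lie representations}, arXiv:1505.05377.

\bibitem[BR]{BR} Yu. Berest and A. C. Ramadoss, \emph{Symmetric homology over arbitrary rings}, arXiv:2612.03185.

\bibitem[BRY]{BRY} Yu. Berest, A. C. Ramadoss and W.-K. Yeung, \emph{Representation homology of simply connected spaces}, arXiv:2007.10844.

\bibitem[BRZ]{BRZ} Yu. Berest, A. C. Ramadoss and Y. Zhang, \emph{Dual Hodge decompositions and derived Poisson brackets}, arXiv:1605.01962.

\bibitem[CS]{CS} S.-S. Chern and J. Simons, \emph{Characteristic forms and geometric invariants}, Ann. of Math. \textbf{99} (1974), 48--69.

\bibitem[CST]{CST} J. Conant, R. Schneiderman and P. Teichner, \emph{Tree homology and a conjecture of Levine}, Geom. Topol. \textbf{16} (2012), 555--600.

\bibitem[E]{E} J. Erlikhman, \emph{Representation varieties of stacks and trace maps}, arXiv:2609.09633.

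\bibitem[GK]{GK} E. Getzler and M. Kapranov, \emph{Cyclic operads and cyclic homology}, in: Geometry, Topology, and Physics, International Press, 1995, 167--201.

\bibitem[K]{K} C. Kassel, \emph{L'homologie cyclique des alg\`ebres enveloppantes}, Invent. Math. \textbf{91} (1988), 221--251.

\bibitem[L]{L} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem[P]{P} T. Pirashvili, \emph{On Leibniz homology}, Ann. Inst. Fourier \textbf{44} (1994), 401--411.

\bibitem[Q1]{Q1} D. Quillen, \emph{Homotopical Algebra}, Lecture Notes in Math. \textbf{43}, Springer, 1967.

\bibitem[Q2]{Q2} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES \textbf{68} (1988), 139--174.

\bibitem[Re]{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
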